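\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\spn}{span}

\title[A converse to the Krein--\v{S}mulian theorem]{On closedness of convex sets:\\ a converse to the Krein--\v{S}mulian theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A dual pair $\langle X,Y\rangle$ has the Krein--\v{S}mulian property if a convex subset of $X$ is $\sigma(X,Y)$-closed as soon as it contains the limits of its bounded nets. This holds when $X$ is a Fr\'echet space with dual $Y$, and when $Y$ is a Fr\'echet space with dual $X$. We prove that under mild countability assumptions there is no third possibility. The result covers all locally complete weakly Suslin spaces $X$, all barrelled spaces $Y$ whose dual has a bounded resolution, and all norming pairs of Banach spaces with a separable member. We also determine, among all analytic ideals $X$ of $L^0$, those on which the Fatou property of a convex functional implies $\sigma(X,X_n^\sim)$ lower semicontinuity. No topology on $X$ is assumed. The implication itself forces $X$ or $X_n^\sim$ to be an order continuous Fr\'echet lattice.
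\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}
A convex risk measure is a supremum of penalized expectations exactly when its sublevel sets are closed in the weak topology defined by those expectations. What can be verified in practice is usually the Fatou property, which says that the sublevel sets are closed under dominated almost sure convergence. Delbaen \cite{De} proved that on $L^\infty$ this is enough. Biagini and Frittelli \cite{BF} studied the same implication on Fr\'echet lattices. Owari, in a paper set in arbitrary ideals of $L^0$, recorded it as an open question \cite[p.~3585]{Ow}. In terms of sets and of the order continuous dual $X_n^\sim$, it takes the following form.

\begin{problem}\label{p:order}
For which ideals $X$ of $L^0$ is every order closed convex set $\sigma(X,X_n^\sim)$-closed?
\end{problem}

Delbaen's proof rests on the Krein--\v{S}mulian theorem, as does its extension to dual Orlicz spaces by Delbaen and Owari \cite{DO}. Gao, Leung and Xanthos \cite{GLX} showed that this is unavoidable. For an Orlicz space $L^\Phi$ with conjugate $L^\Psi$, the answer is positive if and only if the conclusion of that theorem holds for $\sigma(L^\Phi,L^\Psi)$, and this happens if and only if $\Phi$ or $\Psi$ satisfies the $\Delta_2$-condition. Tantrawan and Leung \cite[Theorem 2.5]{TL} proved the corresponding statement for a monotonically complete Banach lattice $X$ with separating $X_n^\sim$: the conclusion of the Krein--\v{S}mulian theorem holds for $\sigma(X,X_n^\sim)$ exactly when this topology is the weak topology or a weak$^*$ topology. They used it to settle the Banach lattice version of Problem \ref{p:order} under a subsequence splitting hypothesis \cite[Theorem 2.23]{TL}.

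These proofs work with disjoint sequences and lattice copies of $\ell^\infty$. The alternative ``weak or weak$^*$'', however, refers neither to an order nor to a norm. This suggests the following question.

\begin{problem}\label{p:KS}
Let $\langle X,Y\rangle$ be a dual pair. Suppose that a convex subset of $X$ is $\sigma(X,Y)$-closed whenever it contains the limits of its bounded nets. Must one of $X$ and $Y$ be a Fr\'echet space whose dual is the other?
\end{problem}

For barrelled $Y$, this is the classical question of how far the Krein--\v{S}mulian theorem extends beyond Fr\'echet spaces, which arose in connection with the open mapping theorem (see \cite{Ke} and \cite[Chapter 7]{PB}). To our knowledge, the previous answers concern particular spaces or classes of examples. Grothendieck \cite{Gr}, Smolyanov \cite{Sm}, Mukherjee \cite{Mu} and Valdivia \cite{V1,V2} found spaces, among them $\mathcal D(\Omega)$ and $\mathcal D'(\Omega)$, for which the conclusion fails even for linear subspaces. Shavgulidze \cite{Sh} showed that the version for convex sets is strictly stronger than the version for absolutely convex sets.

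For arbitrary sets there are general dichotomies. Sequential topological groups with suitable countability properties are metrizable or locally countable direct limits of compact sets (Banakh and Zdomskyy \cite{BZ}; see also \cite{GKL}). These results do not apply to Problem \ref{p:KS}, because the weak and weak$^*$ topologies of an infinite-dimensional Banach space are not sequential, although both have the property in question.

The paper is organized as follows. Section 2 contains the main result, Theorem \ref{main}. It answers Problem \ref{p:KS} affirmatively when $X$ is locally complete and weakly Suslin, and when $Y$ is barrelled and $X$ has a bounded resolution. In Section 3 we deduce complete answers for $(LF)$-spaces, barrelled $(DF)$-spaces, norming pairs of Banach spaces with a separable member, and spaces of measures on Polish spaces. We also show that some countability assumption is necessary. In Section 4 we solve Problem \ref{p:order} for all analytic ideals of $L^0$ over a separable measure space (Theorem \ref{ideals}).

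Our counterexamples combine two double sequences, one whose rows are small but divergent and one whose rows tend to $0$ but are large. This device comes from \cite[Lemma 3.6]{GLX} and \cite[Lemma 2.3]{TL}, and it is the convex counterpart of the two fans used in \cite{BZ}. The main work is to produce these sequences in a general dual pair and to prevent cancellation between them in convex combinations.

\subsection{Basic definitions and facts}
All spaces are real. Our references are \cite{Sc,PB} for locally convex spaces and \cite{KKL,Sw} for descriptive properties. Let $\langle X,Y\rangle$ be a separated dual pair, with $Y$ viewed as a space of functionals on $X$. \emph{Topological terms in $X$ refer to $\sigma(X,Y)$ unless another topology is named.} We write $Y^\#$ for the algebraic dual of $Y$, with the topology $\sigma(Y^\#,Y)$. Bounded subsets of $X$ are relatively compact in $Y^\#$.

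A set is \emph{boundedly closed} if it contains the limits of its bounded convergent nets. The pair $\langle X,Y\rangle$ has the \emph{Krein--\v{S}mulian property} ($KSP$) if every boundedly closed convex subset of $X$ is closed. We say that $X$ \emph{is a Fr\'echet space with dual $Y$} if some Fr\'echet topology on $X$ has dual $Y$, and likewise with the roles reversed.

A \emph{disk} is an absolutely convex set. For a closed bounded disk $B$, let $X_B$ be $\spn B$ normed by the gauge of $B$. The space $X$ is \emph{locally complete} if each $X_B$ is a Banach space. This is the case if $X$ is sequentially complete in some topology of the pair. It implies that $\sum_j\lambda_jx_j$ converges for every bounded sequence $\{x_j\}$ and every $\lambda\in\ell^1$. By Baire's theorem, it also implies the following for every closed disk $D$:
\begin{equation}\label{baire}
\text{if $X_B\cap\spn D$ is nonmeager in $X_B$, then $D$ absorbs $B$.}
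\end{equation}

A \emph{bounded resolution} of $X$ is a cover $\{A_\alpha:\alpha\in\N^\N\}$ by bounded sets such that $A_\alpha\subseteq A_\beta$ whenever $\alpha\le\beta$ coordinatewise. Metrizable locally convex spaces have bounded resolutions. The property passes to subspaces, continuous linear images, countable products and countable direct sums. A Hausdorff space is \emph{Suslin} if it is a continuous image of $\N^\N$. Subsets of a Suslin space are separable and Lindel\"of, and its compact subsets are metrizable. If $X$ is Suslin, the images of the compact sets $\{\beta:\beta\le\alpha\}$ form a bounded resolution.

We use two classical theorems repeatedly. The Krein--\v{S}mulian theorem \cite[IV.6.4]{Sc} states that a convex set in the dual of a Fr\'echet space is weak$^*$ closed if it meets the polar of every neighborhood of $0$ in a weak$^*$ closed set. For Grothendieck's completeness theorem \cite[IV.6.2]{Sc}, let $\mathfrak S$ be a directed family of closed bounded disks covering $X$. The theorem states that $Y$ is complete for uniform convergence on $\mathfrak S$ if and only if every linear functional on $X$ that is continuous on each member of $\mathfrak S$ belongs to $Y$.

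\section{The Krein--\v{S}mulian property of a dual pair}

Throughout this section, $X$ is locally complete and has a bounded resolution $\{A_\alpha\}$.

\begin{definition}
A \emph{null chain} is a decreasing sequence $\{V_k\}$ of closed disks such that $\sup_{V_k}|y|\to0$ for every $y\in Y$. We consider the following conditions.
\begin{enumerate}
\item[$(U)$] There is a null chain of unbounded disks.
\item[$(N)$] There is a closed bounded disk that is Lindel\"of but not compact.
\item[$(L)$] There is a strictly increasing sequence of linear subspaces $L_n$ such that every bounded set lies in some $L_n$.
\item[$(F)$] There is a Fr\'echet topology $\tau$ on $X$ that is finer than $\sigma(X,Y)$, has the same bounded sets, and has a base at $0$ of $\sigma(X,Y)$-closed disks.
\end{enumerate}
\end{definition}

Conditions $(U)$ and $(N)$ are two ways in which $X$ can fail to be the dual of a Fr\'echet space. Conditions $(L)$ and $(F)$ describe how far $X$ is from being a Fr\'echet space itself. Note that if $\{V_k\}$ is a null chain and $x_k\in V_k$, then $x_k\to0$, so $\{x_k\}$ is bounded. The first lemma uses the localization technique of webs and quasi-$(LB)$-spaces (see \cite{V3}).

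\begin{lemma}\label{structure}
\begin{enumerate}[$(a)$]
\item If $(U)$ fails, there is an increasing sequence of closed bounded disks such that every bounded set lies in one of them.
\item Either $(L)$ or $(F)$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in\N^k$ with $k\ge1$, let $D_s$ be the closed absolutely convex hull of $\bigcup\{A_\beta:\beta|k\le s\}$. We first show that $\{k^{-1}D_{\alpha|k}\}_k$ is a null chain for each $\alpha\in\N^\N$. If not, some $y\in Y$ is unbounded on every $D_{\alpha|k}$. Choose $\beta^k$ with $\beta^k|k\le\alpha|k$ and $x_k\in A_{\beta^k}$ with $|y(x_k)|>k$. The coordinatewise supremum $\gamma$ of the $\beta^k$ is finite, and $\{x_k\}\subseteq A_\gamma$. This contradicts the boundedness of $A_\gamma$.

$(a)$ If $(U)$ fails, then for each $\alpha$ some $D_{\alpha|k}$ is bounded. So the countably many bounded disks $D_s$ cover $X$. Let $B_n$ be $n$ times the closed absolutely convex hull of the first $n$ of them. By \eqref{baire}, every closed bounded disk is absorbed by some $B_n$, and hence lies in a later one.

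$(b)$ For $s\in\N^k$ with $k\ge0$, put
\[
L_s=\Big\{x\in X: x\in\bigcap_{m\ge1}\spn D_{\alpha|m}\ \text{for some $\alpha$ with}\ \alpha|k\le s\Big\}.
\]
Taking the maximum of two indices $\alpha$ shows that $L_s$ is a subspace. Moreover $L_\emptyset=X$, each $L_s$ is the increasing union of the $L_{s^\frown n}$, and $L_s\subseteq\spn D_s$ for $s\ne\emptyset$.

Suppose that $L_s=X$, and let $B$ be a closed bounded disk. By Baire's theorem we can extend $s$, one entry at a time, to $\beta\in\N^\N$ such that $X_B\cap L_{\beta|m}$ is nonmeager in $X_B$ for all $m\ge k$. By \eqref{baire}, each $D_{\beta|m}$ absorbs $B$. Hence $B\subseteq L_{\beta|(k+1)}$. Thus every bounded set lies in some $L_{s^\frown n}$. If $(L)$ fails, it follows that $L_{s^\frown n}=X$ for some $n$.

So, if $(L)$ fails, there is $\alpha$ with $L_{\alpha|k}=X$ for all $k$. The disks $V_k=k^{-1}D_{\alpha|k}$ are then absorbing, and by \eqref{baire} they absorb all bounded sets. They form a base at $0$ for a metrizable topology $\tau$ that is finer than $\sigma(X,Y)$ and has the same bounded sets. A $\tau$-Cauchy sequence has a subsequence $\{x_k\}$ with $2^k(x_{k+1}-x_k)\in V_k$. These elements lie in a closed bounded disk $B$. Hence $\sum_k(x_{k+1}-x_k)$ converges in $X_B$, and therefore in $\tau$.
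\end{proof}

The next lemma is a form of Eidelheit's theorem \cite{Ei}.

\begin{lemma}\label{eidelheit}
Every null chain of unbounded disks has a subsequence $\{V_k\}$ for which there are $f_k\in Y$ with the following property. If $t\in\R^\N$ and $t_l=0$ for $l<k$, then some $x\in V_k$ satisfies $f_l(x)=t_l$ for all $l$.
\end{lemma}
\begin{proof}
Given $f_1,\dots,f_{k-1}$, choose a later member $V_k$ of the chain on which they are bounded. Put $N_k=\bigcap_{l<k}\ker f_l$. Let $P$ be a projection of $\spn V_k$ with kernel $N_k\cap\spn V_k$. It factors through $(f_1,\dots,f_{k-1})$, so $P(V_k)$ is a bounded set in a finite-dimensional subspace of $\spn V_k$. Thus $P(V_k)\subseteq cV_k$ for some $c$, and
\[
V_k\subseteq(1+c)(V_k\cap N_k)+P(V_k).
\]
Hence $V_k\cap N_k$ is unbounded. Choose $f_k\in Y$ unbounded on this set.

Now let $t$ and $k$ be as in the statement. Since $f_l$ maps $2^{-l}V_l\cap N_l$ onto $\R$, we can choose successively $w_l\in2^{-l}V_l\cap N_l$, $l\ge k$, with $f_l(w_k+\dots+w_l)=t_l$. By local completeness $x=\sum_{l\ge k}w_l$ exists. It lies in $V_k$ and has the required values.
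\end{proof}

Our convex sets will be parametrized by
\[
\Delta=\Big\{a=\{a_{ij}\}_{i,j\ge1}:a_{ij}\ge0,\ \sum_{i,j}a_{ij}=1\Big\}.
\]
Call a net $\{a^d\}$ in $\Delta$ \emph{settled} if it converges coordinatewise to some $a$ and its row sums converge, say
\[
\sum_ja^d_{ij}\to\sum_ja_{ij}+\delta_i\qquad(i\ge1).
\]
The number $\delta_i\ge0$ is the mass lost in row $i$. By compactness, every net in $\Delta$ has a settled subnet. A settled net has the following elementary properties.
\begin{enumerate}
\item[$(S1)$] If $\sum_{i,j}i\,a^d_{ij}$ is bounded, then $\sum_{i,j}a_{ij}+\sum_i\delta_i=1$.
\item[$(S2)$] If $\sum_jj\,a^d_{ij}$ is eventually bounded for a given $i$, then $\delta_i=0$.
\item[$(S3)$] $\sum_{i,j}a^d_{ij}/i\to\sum_{i,j}a_{ij}/i+\sum_i\delta_i/i$.
\end{enumerate}

\begin{lemma}\label{scheme}
Let $G\subseteq X\times\Delta$ be convex, and let $C$ be its projection onto $X$. Suppose that $(x,a)\in G$ whenever $\{(x^d,a^d)\}$ is a net in $G$ such that $\{x^d\}$ is bounded with limit $x$ and $\{a^d\}$ is settled with limit $a$. If $0\in\overline C\setminus C$, then $KSP$ fails.
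\end{lemma}
\begin{proof}
The set $C$ is convex and not closed. Passing to settled subnets shows that it is boundedly closed.
\end{proof}

Under $(N)$, a loss of mass can be detected from the absence of a limit in $X$.

\begin{lemma}\label{noloss}
Let $B$ be a closed bounded disk that is Lindel\"of but not compact. There is a sequence $\{x_j\}$ in $B$ such that the map $u(a)=\sum_{i,j}a_{ij}x_j/i$ has the following property. If $\{a^d\}$ is settled with limit $a$ and $\{u(a^d)\}$ converges in $X$, then $\delta_i=0$ for all $i$ and $u(a^d)\to u(a)$.
\end{lemma}
\begin{proof}
Choose $\xi\notin B$ in the closure of $B$ in $Y^\#$. The open sets $\{x:y(x)\ne\xi(y)\}$, $y\in Y$, cover $B$. So there are $y_n\in Y$ such that no $w\in B$ satisfies $y_n(w)=\xi(y_n)$ for all $n$. Choose $x_j\in B$ with $|y_n(x_j)-\xi(y_n)|<1/j$ for $n\le j$.

Put $\lambda^d_j=\sum_ia^d_{ij}/i$, $\lambda_j=\sum_ia_{ij}/i$ and $\delta=\sum_i\delta_i/i$. Then $\lambda^d\to\lambda$ coordinatewise, and $\|\lambda^d\|_1\to\|\lambda\|_1+\delta$ by $(S3)$. Let $x$ be the limit of $u(a^d)=\sum_j\lambda_j^dx_j$, and suppose that $\delta>0$. For every $J$,
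\[
x-\sum_{j\le J}\lambda_jx_j\in\Big(\delta+\sum_{j>J}\lambda_j\Big)B.
\]
Hence $w=\delta^{-1}(x-u(a))$ belongs to $B$. On the other hand, $\{y_n(x_j)-\xi(y_n)\}_j\in c_0$, which gives $y_n(x)=y_n(u(a))+\delta\xi(y_n)$. So $y_n(w)=\xi(y_n)$ for all $n$, a contradiction. Therefore $\delta=0$, and $\lambda^d\to\lambda$ in $\ell^1$.
\end{proof}

We now give three obstructions to $KSP$. In the first, the two double sequences are kept apart by linear independence.

\begin{proposition}\label{obsL}
If $(L)$ holds together with $(U)$ or $(N)$, then $KSP$ fails.
\end{proposition}
\begin{proof}
In case $(U)$, take $V_k$ and $f_k$ from Lemma \ref{eidelheit}. Some $V_m$ lies in $L_m$, for otherwise points $x_m\in V_m\setminus L_m$ would form a bounded set lying in no $L_n$. After discarding initial terms, we may assume that $D:=V_1\subseteq L_1$. In case $(N)$, take $B$, $x_j$ and $u(\cdot)$ from Lemma \ref{noloss}. We may then assume that $D:=B\subseteq L_1$.

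Choose $e_i\in L_{i+1}\setminus L_i$, and write $e(t)=\sum_it_ie_i$ for finitely supported $t$. If $n$ is the largest index with $t_n\ne0$, then $e(t)\notin L_n$. Let $G$ consist of all pairs $(u+e(t),a)$ such that $a\in\Delta$, $t$ is finitely supported, $t_i\ge\sum_ja_{ij}/j$ for all $i$, and
\[
\begin{cases}
u\in D\ \text{and}\ f_i(u)\ge\sum_jj\,a_{ij}\ \text{for all }i&\text{in case }(U),\\
u=u(a)&\text{in case }(N).
\end{cases}
\]
This set is convex. Its projection $C$ misses $0$, since $u\in L_1$ and $t\ne0$.

In case $(U)$, choose $u_{ij}\in V_i$ with $f_i(u_{ij})=j$ and $f_l(u_{ij})=0$ for $l\ne i$. In case $(N)$, put $u_{ij}=x_j/i$. Then $u_{ij}+e_i/j\in C$. Given a neighborhood of $0$, we can choose first $i$ and then $j$ so that this point lies in it. Thus $0\in\overline C$.

Let $x^d=u^d+e(t^d)\to x$ and $a^d\to a$ be as in Lemma \ref{scheme}. The net $\{x^d\}$ lies in some $L_{n+1}$. So $t^d_i=0$ for $i>n$, and all $a^d$ are supported in the first $n$ rows. Suppose that $\|t^d\|\to\infty$. Along a subnet, $t^d/\|t^d\|\to t\ne0$ and $u^d/\|t^d\|\to-e(t)$. Since $D$ is a closed disk, $e(t)\in D\subseteq L_1$, which is impossible. Passing to a subnet, we may therefore assume that $t^d\to t$ and $u^d\to u\in D$.

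All $\delta_i$ vanish, by $(S2)$ in case $(U)$ and by Lemma \ref{noloss} in case $(N)$. In the latter case also $u=u(a)$. By $(S1)$, $a\in\Delta$. The inequalities defining $G$ pass to the limit by Fatou's lemma. So $(x,a)\in G$, and Lemma \ref{scheme} applies.
\end{proof}

In the second obstruction, one of the two parts stays in a compact set.

\begin{proposition}\label{obsseq}
Suppose that $(N)$ holds. Suppose also that there are a sequence $r_j\to0$ and a linear functional $\varphi$, bounded on bounded sets, with $\varphi(r_j)=1$ for all $j$. Then $KSP$ fails.
\end{proposition}
\begin{proof}
Scale the disk $B$ in $(N)$ so that $|\varphi|\le\frac12$ on $B$, and apply Lemma \ref{noloss}. Let $G$ consist of all pairs
\[
\Big(u(a)+\sum_jb_jr_j,\ a\Big),\qquad a\in\Delta,\quad b\in\ell^1,\quad b_j\ge\sum_ii\,a_{ij}\ \text{for all }j.
\]
This set is convex. For such a pair $(x,a)$,
\[
\varphi(x)\ge\|b\|_1-\tfrac12\ge\sum_{i,j}i\,a_{ij}-\tfrac12\ge\tfrac12.
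\]
So the projection $C$ misses $0$. It contains the points $x_j/i+ir_j$, and hence $0\in\overline C$.

For a net as in Lemma \ref{scheme}, the same inequality shows that $\|b^d\|_1$ and $\sum_{i,j}i\,a^d_{ij}$ are bounded. Pass to a subnet along which $b^d\to b\in\ell^1$ coordinatewise. Since $\{y(r_j)\}_j\in c_0$ for each $y\in Y$, we have $\sum_jb^d_jr_j\to\sum_jb_jr_j$. Hence $\{u(a^d)\}$ converges in $X$. By Lemma \ref{noloss} and $(S1)$, its limit is $u(a)$ and $a\in\Delta$. Fatou's lemma gives $b_j\ge\sum_ii\,a_{ij}$. So $(x,a)\in G$.
\end{proof}

A functional outside $Y$ may well be sequentially continuous, and then Proposition \ref{obsseq} is of no use. The third obstruction needs only a cluster point. Here Mazur's theorem supplies the positivity that is automatic in a lattice. Under $(F)$, we write $X^*$ for the dual of $(X,\tau)$.

\begin{proposition}\label{obsnet}
Suppose that $(F)$ holds. Suppose that there are $\varphi\in X^*$ and a countable bounded set $R$ such that $\varphi=1$ on $R$ and $0\in\overline R$. Then $KSP$ fails in each of the following cases:
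\begin{enumerate}[$(1)$]
\item $\tau$ is not normable;
\item $\tau$ is normable and separable, and $(N)$ holds.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $R$ is closed under rational convex combinations. Choose a closed disk $V$ that is a $\tau$-neighborhood of $0$ and on which $|\varphi|\le\frac12$. In case (2), take $V$ bounded; it is then not compact. Let $S=\{y\in Y:\sup_V|y|\le1\}$. By the bipolar theorem, $S$ is $\sigma(X^*,X)$-dense in the polar of $V$ in $X^*$. Since $R$ is countable, there are $g_m\in\frac12S$ with $g_m(r)\to1$ for every $r\in R$. The $g_m$ are uniformly bounded on each bounded set.

\smallskip
\emph{Claim.} Let $\{h_m\}\subseteq Y$ be uniformly bounded on $R$ and tend to $0$ pointwise on $R$. For every $\varepsilon>0$, the point $0$ is in the closure of
\[
\{r\in R:g_m(r)\ge-\varepsilon\ \text{and}\ |h_m(r)|\le\varepsilon\ \text{for all }m\}.
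\]
Indeed, $\theta(r)=\{\max(-g_m(r),|h_m(r)|)\}_m$ defines a bounded map from $R$ into $c_0$. Let $W$ be a convex neighborhood of $0$, and take a net $r^d\to0$ in $R\cap W$. Then $\theta(r^d)\to0$ coordinatewise, hence weakly in $c_0$. By Mazur's theorem, some rational convex combination of the $\theta(r^d)$ has norm at most $\varepsilon$. The coordinates of $\theta$ are convex functions, so the same combination of the $r^d$ lies in the displayed set and in $W$. This proves the claim.

\smallskip
We next define $f_l\in Y$ and points $z_{ij}=u_{ij}+ir_{ij}$. In both cases we will have $u_{ij}\in V$, $r_{ij}\in R$, $g_m(r_{ij})\ge-i^{-2}$ for all $m$, and $0\in\overline{\{r_{ij}:j\ge1\}}$ for each $i$.

In case (1), apply Lemma \ref{eidelheit} to a decreasing base for $\tau$ at $0$ consisting of closed disks inside $V$. This gives $V_k$ and $f_k$. By the claim, we can choose the $r_{ij}$ so that also $|f_l(r_{ij})|\le i^{-2}$ for $l<i$. By Lemma \ref{eidelheit}, we can then choose $u_{ij}\in V_i$ so that
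\begin{equation}\label{case1}
f_l(u_{ij})=0\ \ (l<i),\qquad f_i(z_{ij})=j,\qquad f_l(z_{ij})=0\ \ (l>i).
\end{equation}
In particular, $f_l(z_{ij})\ge-1$ for all $l,i,j$.

In case (2), choose $\xi\notin X$ in the closure of $V$ in $Y^\#$. The topology $\tau$ is complete and is the topology of uniform convergence on $S$. By Grothendieck's theorem, $\xi$ is not $\sigma(Y,X)$-continuous on $S$. Being linear, it is then discontinuous at $0$ on $S$. Since $\tau$ is separable, $S$ is $\sigma(Y,X)$-metrizable. So a multiple of $S$ contains a sequence $\{f_l\}$ with $f_l\to0$ pointwise on $X$ and $\xi(f_l)\ge3$. Choose $x_j\in V$ with $f_l(x_j)\ge2$ for $l\le j$, and put $u_{ij}=x_j/i$. By the claim, we can choose the $r_{ij}$ so that also $|f_l(r_{ij})|\le i^{-2}$ for all $l$. Then
\begin{equation}\label{case2}
\sup_{l,i,j}|f_l(z_{ij})|<\infty,\qquad f_l(z_{ij})\ge1/i\ \ (l\le j).
\end{equation}

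In both cases $g_m(z_{ij})\ge-\frac32$. So each member of $H=\{g_m\}\cup\{f_l\}$ is bounded below on $\{z_{ij}\}$, and we may define the convex set
\[
G=\Big\{(x,a)\in X\times\Delta:h(x)\ge\sum_{i,j}a_{ij}h(z_{ij})\ \text{for all }h\in H\Big\}.
\]
Its projection $C$ contains every $z_{ij}$. Choosing first $i$ and then $j$ shows that $0\in\overline C$. Since $\liminf_mg_m(z_{ij})\ge i-\frac12$, Fatou's lemma gives
\[
\sup_mg_m(x)\ge\sum_{i,j}i\,a_{ij}-\tfrac12\ge\tfrac12\qquad\text{for }(x,a)\in G.
\]
Thus $0\notin C$, and $\sum_{i,j}i\,a^d_{ij}$ is bounded for every net as in Lemma \ref{scheme}. Fix such a net, with limit $(x,a)$. We show that all $\delta_i$ vanish.

In case (1), \eqref{case1} gives $\sum_jj\,a^d_{ij}\le f_i(x^d)+1$, and $(S2)$ applies.

In case (2), fix $l$ and put $c_{ij}=f_l(z_{ij})-1/i$. By \eqref{case2}, the $c_{ij}$ are bounded, and they are nonnegative for $j\ge l$. The part of $\sum_{i,j}a^d_{ij}c_{ij}$ with $j<l$ converges to the corresponding sum for $a$, because $\sum_{i,j}i\,a^d_{ij}$ is bounded. Fatou's lemma applies to the remaining part. Together with $(S3)$, this yields
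\[
f_l(x)\ge\sum_{i,j}a_{ij}f_l(z_{ij})+\sum_i\delta_i/i.
\]
As $l\to\infty$, the left side tends to $0$. So does the first sum on the right, by dominated convergence. Hence all $\delta_i$ vanish.

By $(S1)$, $a\in\Delta$. Each $h\in H$ is bounded below on $\{z_{ij}\}$, and $a^d$ and $a$ all have total mass $1$. So Fatou's lemma gives $(x,a)\in G$, and Lemma \ref{scheme} applies.
\end{proof}

We can now prove the converse of the Krein--\v{S}mulian theorem.

\begin{theorem}\label{main}
Let $\langle X,Y\rangle$ be a dual pair such that $X$ is locally complete and has a bounded resolution. Assume that, in the topology $\sigma(X,Y)$, at least one of the following holds:
\begin{enumerate}[$(a)$]
\item every bounded subset of $X$ is relatively compact;
\item $X$ is Suslin;
\item every bounded subset of $X$ is separable and metrizable.
\end{enumerate}
Then $\langle X,Y\rangle$ has $KSP$ if and only if $X$ is a Fr\'echet space with dual $Y$ or $Y$ is a Fr\'echet space with dual $X$.
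\end{theorem}
\begin{proof}
If $X$ is a Fr\'echet space with dual $Y$, a boundedly closed convex set is closed in the Fr\'echet topology, and hence weakly closed. If $Y$ is a Fr\'echet space with dual $X$, the Krein--\v{S}mulian theorem gives $KSP$.

Conversely, assume $KSP$. Under each of $(a)$, $(b)$ and $(c)$, all closed bounded disks are Lindel\"of.

Suppose first that both $(U)$ and $(N)$ fail. By Lemma \ref{structure}$(a)$, there is an increasing sequence of compact disks $B_n$ such that each bounded set lies in one of them. Uniform convergence on the $B_n$ is a metrizable topology on $Y$. Its dual is $X$ by the Mackey--Arens theorem. A linear functional that is continuous on each $B_n$ has a boundedly closed kernel, so it belongs to $Y$ by $KSP$. By Grothendieck's theorem, $Y$ is complete. Thus $Y$ is a Fr\'echet space with dual $X$.

Suppose now that $(U)$ or $(N)$ holds. By Proposition \ref{obsL} and Lemma \ref{structure}$(b)$, $(F)$ holds. It remains to show that $Y=X^*$. Assume that there is $\varphi\in X^*\setminus Y$. By $KSP$, its kernel is not boundedly closed. So some bounded net $\{x^d\}$ in $\ker\varphi$ converges to a point $x$ with $\varphi(x)=1$. The set $R_0=\{x-x^d\}$ is bounded, $\varphi=1$ on $R_0$, and $0\in\overline{R_0}$.

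We need a countable set $R$ with the same properties. Under $(b)$ or $(c)$, take a countable dense subset of $R_0$. Under $(a)$, let $B$ be a compact disk containing $R_0$. The topologies $\sigma(X,Y)$ and $\sigma(X,X^*)$ differ on $B$, so $B$ is not $\sigma(X,X^*)$-compact. By Eberlein's theorem \cite[IV.11.2]{Sc}, $B$ contains a sequence $\{w_n\}$ with no $\sigma(X,X^*)$-cluster point. Let $w\in B$ be its $\sigma(X,Y)$-limit along a free ultrafilter $\mathcal U$. There are $\psi\in X^*$ and $\eta>0$ such that $A=\{n:|\psi(w_n-w)|\ge\eta\}\in\mathcal U$. Replace $\varphi$ by $\psi$ and take
\[
R=\{(w_n-w)/\psi(w_n-w):n\in A\}.
\]

By Proposition \ref{obsnet}(1), $\tau$ is normable. This excludes $(U)$, since from a null chain of unbounded disks we could select a null sequence with unbounded norms. Hence $(N)$ holds, which rules out $(a)$.

By Proposition \ref{obsseq}, every $\sigma(X,Y)$-null sequence is $\sigma(X,X^*)$-null. Indeed, otherwise a subsequence could be rescaled so that some member of $X^*$ equals $1$ on it. This rules out $(c)$, under which $R$ contains a $\sigma(X,Y)$-null sequence.

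So $(b)$ holds. A continuous surjection from $\N^\N$ onto $(X,\sigma(X,Y))$ is now sequentially continuous, hence continuous, for $\sigma(X,X^*)$. Therefore $(X,\tau)$ is weakly separable, and so separable. This contradicts Proposition \ref{obsnet}(2).
\end{proof}

\begin{corollary}\label{suslin}
Let $X$ be locally complete and Suslin in the topology $\sigma(X,Y)$. The following statements are equivalent:
\begin{enumerate}[$(1)$]
\item Every sequentially closed convex subset of $X$ is closed.
\item $\langle X,Y\rangle$ has $KSP$.
\item One of $X$ and $Y$ is a Fr\'echet space whose dual is the other.
\end{enumerate}
\end{corollary}
\begin{proof}
Convergent sequences are bounded, so (1) implies (2). By Theorem \ref{main}, (2) implies (3). If $X$ is a Fr\'echet space with dual $Y$, then (1) follows from Mazur's theorem. If $Y$ is a Fr\'echet space with dual $X$, the polars of its neighborhoods of $0$ are compact, hence metrizable. Then (1) follows from the Krein--\v{S}mulian theorem.
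\end{proof}

\section{Some examples}

We apply Theorem \ref{main} to three classes of dual pairs. The second class also shows that its hypotheses cannot simply be dropped.

\subsection{Barrelled spaces}
A locally convex space $E$ is a \emph{Krein--\v{S}mulian space} if a convex subset of its dual $E'$ is weak$^*$ closed whenever it meets the polar of each neighborhood of $0$ in a weak$^*$ closed set.

\begin{theorem}\label{barrelled}
Let $E$ be a barrelled space whose weak$^*$ dual has a bounded resolution. Then $E$ is a Krein--\v{S}mulian space if and only if it is a Fr\'echet space or the strong dual of a reflexive Fr\'echet space.
\end{theorem}
\begin{proof}
Bounded subsets of $E'$ are equicontinuous and relatively weak$^*$ compact. So $E'$ is locally complete, and $E$ is a Krein--\v{S}mulian space exactly when $\langle E',E\rangle$ has $KSP$. Apply Theorem \ref{main}$(a)$, and recall that $E$ carries its Mackey topology. If $E'$ is a Fr\'echet space with dual $E$, its bounded sets are relatively weakly compact. It is then reflexive, and $E$ is its strong dual.
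\end{proof}

No separability is needed here. If $E$ is the inductive limit of Fr\'echet spaces with decreasing bases $\{U^n_k\}_k$, the polars of the sets $\bigcup_nU^n_{\alpha_n}$ form a bounded resolution of $E'$. If $E$ is a $(DF)$-space, its strong dual is metrizable. So Theorem \ref{barrelled} covers all $(LF)$-spaces and all barrelled $(DF)$-spaces. A Fr\'echet space with a fundamental sequence of bounded sets is normable, and we obtain the following.

\begin{corollary}
\begin{enumerate}[$(1)$]
\item A barrelled $(DF)$-space is a Krein--\v{S}mulian space if and only if it is a Banach space or is reflexive.
\item The strict inductive limit of a strictly increasing sequence of Fr\'echet spaces is a Krein--\v{S}mulian space if and only if all the steps are reflexive Banach spaces.
\item Let $E$ be a Fr\'echet space and $F$ the strong dual of a reflexive Fr\'echet space. Then $E\times F$ is a Krein--\v{S}mulian space if and only if $F$ is normable or $E$ is a reflexive Banach space.
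\end{enumerate}
\end{corollary}

In particular, $\mathcal D(\Omega)$ and $\mathcal D'(\Omega)$ are not Krein--\v{S}mulian spaces. For these two spaces, \cite{Sm,V1,V2} prove more, since their counterexamples are linear subspaces.

\subsection{Norming pairs of Banach spaces}
Let $X$ be a Banach space and $Y$ a norm closed norming subspace of $X^*$. By uniform boundedness, the weakly bounded sets on both sides of the pair are the norm bounded sets. So $X$ is locally complete and has a bounded resolution. A Fr\'echet topology is determined by its bounded sets. Hence the two alternatives of Theorem \ref{main} become $Y=X^*$ and $X=Y^*$.

\begin{theorem}\label{banach}
Suppose that $X$ or $Y$ is norm separable. Then $\langle X,Y\rangle$ has $KSP$ if and only if $Y=X^*$ or $X=Y^*$.
\end{theorem}
\begin{proof}
Condition $(b)$ of Theorem \ref{main} holds if $X$ is separable, and condition $(c)$ holds if $Y$ is separable.
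\end{proof}

This is the alternative of \cite[Theorem 2.5]{TL}, with separability in place of all lattice hypotheses. If both are omitted, it fails.

\begin{example}
Let $\Gamma$ be uncountable, let $X$ be the space of countably supported elements of $\ell^\infty(\Gamma)$, and let $Y=\ell^1(\Gamma)$. Then $Y\ne X^*$ and $X\ne Y^*$. A standard closing-off argument shows that $KSP$ holds.

Let $C$ be convex and boundedly closed with $0\notin C$, and let $B$ be the unit ball of $X$. Choose increasing countable sets $\Gamma_k\subseteq\Gamma$ and countable sets $C_k\subseteq C$ with two properties. First, for every $n$, the restrictions to $\Gamma_k$ of the members of $C_k\cap nB$ are pointwise dense among those of the members of $C\cap nB$. Second, all members of $C_k$ are supported in $\Gamma_{k+1}$. Put $\Lambda=\bigcup_k\Gamma_k$.

For $x\in C$, the function $x\chi_\Lambda$ is the pointwise limit of a bounded net in $\bigcup_kC_k$, so it belongs to $C$. By the Krein--\v{S}mulian theorem, $C\cap\ell^\infty(\Lambda)$ is weak$^*$ closed. Hence some $y\in\ell^1(\Lambda)$ satisfies $y\ge1$ on this set, and therefore on $C$. Thus $0\notin\overline C$.
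\end{example}

\subsection{Spaces of measures}
Let $T$ be a Polish space, and let $M(T)$ be the space of finite signed Borel measures on $T$, with the topology $\sigma(M(T),C_b(T))$.

\begin{corollary}\label{measures}
Every sequentially closed convex subset of $M(T)$ is closed if and only if $T$ is compact or discrete.
\end{corollary}
\begin{proof}
The positive cone of $M(T)$ is Polish, so $M(T)$ is Suslin. Also $C_b(T)$ is a closed norming subspace of $M(T)^*$. By Corollary \ref{suslin}, the property holds exactly when $C_b(T)=M(T)^*$ or $M(T)=C_b(T)^*$. The first equality means that $T$ is discrete, as one sees from the functionals $\mu\mapsto\mu(\{t\})$. The second means that $T$ is compact.
\end{proof}

Consequently, the Banach--Dieudonn\'e theorem for the strict topology stated in \cite[Theorem 1.7]{Kr} cannot hold in the generality asserted there. It would give the property in Corollary \ref{measures} for $T=\R$.

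\section{Order closedness and $\sigma(X,X_n^\sim)$-closedness of convex sets in ideals of $L^0$}

We return to Problem \ref{p:order}. Let $(\Omega,\Sigma,\mu)$ be a separable $\sigma$-finite measure space, so that $L^0$ is Polish under local convergence in measure. Let $X$ be an ideal of $L^0$. Restricting $\Omega$, we may assume that $X$ has full support. Then $\chi_{\Omega_n}\in X$ for some sets $\Omega_n\uparrow\Omega$.

We assume that $X$ is an \emph{analytic} subset of $L^0$. This includes all Borel ideals, and in particular every Banach function space whose unit ball is closed in measure. Such an ideal need not be locally complete or weakly Suslin, so we argue directly, along the lines of Section 2.

We recall some standard facts (see \cite{AB,Za}). The order continuous dual of $X$ is
\[
Y:=X_n^\sim=\{y\in L^0:xy\in L^1\ \text{for all }x\in X\},\qquad\langle x,y\rangle=\int xy\,d\mu.
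\]
It separates the points of $X$ if and only if it has full support. A set in $X$ is order closed if and only if it is closed under almost everywhere convergence of sequences dominated in $X$. A functional has the Fatou property if its sublevel sets are order closed. A convex set has the same closure in $\sigma(X,Y)$ as in the topology given by the seminorms $\langle|x|,|y|\rangle$, $y\in Y$.

A \emph{Fr\'echet lattice} topology is a complete metrizable topology given by lattice seminorms. An ideal carries at most one. In such a topology, order bounded functionals are continuous, and each convergent sequence has an order convergent subsequence. The topology is \emph{order continuous} if $x_n\downarrow0$ implies $x_n\to0$. In that case the topological dual is the order continuous dual.

\begin{definition}
A sequence $\{x_j\}$ in $X_+$ is \emph{convexly dominated} if there is $u\in X_+$ that, for every $k$, majorizes a convex combination of $\{x_j:j\ge k\}$. A \emph{small divergent array} is a double sequence $\{u_{ij}\}$ in $X_+$ such that no row $\{u_{ij}\}_j$ is convexly dominated and
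\[
\inf_i\sup_j\langle u_{ij},y\rangle=0\qquad\text{for every }y\in Y_+.
\]
We say that $X$ has property $P_+$ if every order closed convex set $C\subseteq X_+$ with $C+X_+\subseteq C$ is $\sigma(X,Y)$-closed.
\end{definition}

If $X$ has $P_+$, then $X_+\cap(-X_+)=\{0\}$ is $\sigma(X,Y)$-closed. So $Y$ has full support.

\begin{lemma}\label{key}
Suppose that $X$ has $P_+$. Let $z_{ij}\in X_+\setminus\{0\}$ be such that $0$ is in the $\sigma(X,Y)$-closure of $\{z_{ij}\}$ and no row is convexly dominated. Then there is $u\in X_+$ that, for every $n$, majorizes a convex combination of $\{z_{ij}:i\ge n,\ j\ge1\}$. Moreover, every $\sigma(X,Y)$-null sequence in $X_+$ is convexly dominated.
\end{lemma}
\begin{proof}
Suppose that there is no such $u$. Let $C$ be the set of all $x\in X$ such that $x\ge\sum_{i,j}a_{ij}z_{ij}$ almost everywhere for some $a\in\Delta$. It is convex, satisfies $C+X_+\subseteq C\subseteq X_+$, contains each $z_{ij}$, and misses $0$. By $P_+$, it suffices to show that $C$ is order closed.

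Let $x^k\in C$ satisfy $x^k\le v\in X$ and $x^k\to x$ almost everywhere. Let $a^k\in\Delta$ be corresponding coefficients. Passing to a subsequence, assume that $\{a^k\}$ is settled with limit $a$. If $\delta_i>0$, then $2v/\delta_i$ majorizes convex combinations of every tail of row $i$, contrary to the hypothesis. If $\delta:=1-\sum_{i,j}a_{ij}-\sum_i\delta_i>0$, then $2v/\delta$ is an element $u$ as in the statement. Hence $a\in\Delta$. Taking limits in finite partial sums gives $x\ge\sum_{i,j}a_{ij}z_{ij}$, so $x\in C$.

Finally, let $\{x_j\}$ be a null sequence in $X_+$ that is not convexly dominated. Only finitely many terms vanish, and we discard them. The first assertion, applied to $z_{ij}=x_{i+j}$, gives a contradiction.
\end{proof}

Analyticity enters through the following lemma.

\begin{lemma}\label{pruning}
Let $\mathcal I$ be a family of subsets of $X_+$ that contains $\emptyset$, is closed under subsets and countable unions, and does not contain $X_+$. There are subsets $A_n\notin\mathcal I$ of $X_+$, $n\ge1$, such that every $y\in Y_+$ is bounded on some $A_n$.
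\end{lemma}
\begin{proof}
Let $\pi:\N^\N\to L^0$ be continuous with range $X_+$. Let $O$ be the union of the basic open sets whose images belong to $\mathcal I$. Then $\pi(O)\in\mathcal I$, so the closed set $P=\N^\N\setminus O$ is nonempty. If a basic open set $W$ meets $P$, then $\pi(W\cap P)\notin\mathcal I$, since otherwise $W\subseteq O$. Enumerate these sets $\pi(W\cap P)$ as $\{A_n\}$.

For $y\in Y_+$, the function $\alpha\mapsto\langle\pi(\alpha),y\rangle$ is finite on $P$, and it is lower semicontinuous by Fatou's lemma. By Baire's theorem, it is bounded on some nonempty set $W\cap P$.
\end{proof}

\begin{proposition}\label{noarray}
Suppose that $Y$ has full support and $X$ contains no small divergent array. Then $Y$ is an order continuous Fr\'echet lattice with dual $X$, and every $\sigma(X,Y)$-bounded sequence in $X_+$ is convexly dominated.
\end{proposition}
\begin{proof}
If a bounded sequence $\{x_j\}$ in $X_+$ were not convexly dominated, $\{x_j/i\}$ would be a small divergent array. This proves the last assertion.

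Call $A\subseteq X_+$ \emph{tame} if every sequence in $A$ is convexly dominated. Let $\mathcal I$ be the family of countable unions of tame sets. Suppose that $X_+\notin\mathcal I$. Each set $A_n$ of Lemma \ref{pruning} then contains a sequence $\{x^n_j\}_j$ that is not convexly dominated. The rows $\{x^n_j/k\}_j$, $n,k\ge1$, form a small divergent array, contrary to the hypothesis. Hence $X_+=\bigcup_nT_n$ with each $T_n$ tame and nonempty.

Put $q_n(y)=\sup_{x\in T_n}\langle x,|y|\rangle$ for $y\in Y$. This is finite, since a sequence with $\langle x_j,|y|\rangle\ge j$ is not convexly dominated. The lattice seminorms $q_n$ define a metrizable topology on $Y$. If $\sum_kq_n(y_k)<\infty$ for all $n$, then $\sum_k|y_k|$ has a finite integral against each $x\in X_+$. So it belongs to $Y$, and $\sum_ky_k$ converges in $Y$. Thus $Y$ is complete.

Suppose that $y_k\downarrow0$ and $q_n(y_k)>\varepsilon>0$ for all $k$. Choose $x_k\in T_n$ with $\langle x_k,y_k\rangle>\varepsilon$. Then $\langle x_j,y_k\rangle>\varepsilon$ for $j\ge k$. Convex domination gives $u\in X_+$ with $\langle u,y_k\rangle>\varepsilon$ for all $k$, contradicting the dominated convergence theorem. So $Y$ is order continuous, and its dual is $Y_n^\sim\supseteq X$.

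Given $0\le w\in Y_n^\sim$, choose $x_j\in X_+$ with $x_j\uparrow w$. This sequence is bounded, hence convexly dominated by some $u\in X_+$. Since it increases, $w\le u$. Therefore $w\in X$.
\end{proof}

In the opposite case a topology must be built on $X$ itself. The construction is modeled on Solecki's theorem that analytic $P$-ideals are Polishable \cite{So}. We also use the following theorem of Jalali-Naini and Talagrand \cite[Th\'eor\`eme 21]{Ta}. If a proper ideal on $\N$ contains the finite sets and has the Baire property, then there are finite intervals $I_1<I_2<\cdots$ such that no member of the ideal contains infinitely many of them.

\begin{proposition}\label{array}
Suppose that $X$ has $P_+$ and contains a small divergent array. Then $X$ is an order continuous Fr\'echet lattice.
\end{proposition}
\begin{proof}
Let $\{u_{ij}\}$ be such an array. Discarding finitely many terms from each row, we may assume that all terms are nonzero. Let $v_{ij}\in X_+$ satisfy $v_{ij}\downarrow0$ as $j\to\infty$ for each $i$. Then $z_{ij}=u_{ij}+v_{ij}$ satisfies the hypotheses of Lemma \ref{key}. So some $u\in X_+$ majorizes, for each $n$, a convex combination of $\{v_{ij}:i\ge n,\ j\ge1\}$. We use this twice.

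First, given $x_n\in X_+$, take $v_{ij}=(x_1\vee\dots\vee x_i)/j$. We obtain:
\begin{equation}\label{sigma}
\text{there are $u\in X_+$ and scalars $c_n$ with $x_n\le c_nu$ for all $n$.}
\end{equation}
Second, given $w_j\downarrow0$ in $X$, take $v_{ij}=iw_j$. We obtain $u\in X_+$ such that for each $n$, some $w_j$ is at most $u/n$. Hence
\begin{equation}\label{oc}
p(w_j)\to0\quad\text{for every lattice seminorm $p$ on $X$.}
\end{equation}

Call $A\subseteq X_+$ \emph{cofinal} if each element of $X_+$ is majorized by a multiple of an element of $A$. By \eqref{sigma}, a countable union of non-cofinal sets is not cofinal. So Lemma \ref{pruning} gives cofinal sets $A_n$ such that each $y\in Y_+$ is bounded on one of them. Define
\[
p_n(x)=\sup\{\langle|x|,y\rangle:y\in Y_+,\ \langle a,y\rangle\le1\ \text{for all }a\in A_n\}.
\]
These lattice seminorms are finite by cofinality. Each $y\in Y$ is bounded by a multiple of one of them. So they define a metrizable topology $\tau$ finer than $\sigma(X,Y)$. By \eqref{oc}, $\tau$ is order continuous.

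It remains to prove completeness. Let $w_k\in X_+$ satisfy $p_n(w_k)\le8^{-k}$ for $n\le k$. The sum $\sum_kw_k$ has a finite integral against each $y\in Y_+$, so it is finite almost everywhere. We claim that it belongs to $X$. The map $A\mapsto\sum_{k\in A}w_k$ is continuous from $2^\N$ to $L^0$. Hence
\[
\mathcal J=\Big\{A\subseteq\N:\sum_{k\in A}w_k\in X\Big\}
\]
is an analytic ideal containing the finite sets. In particular, it has the Baire property.

If $\N\notin\mathcal J$, take intervals $I_n$ as above and put $h_n=\sum_{k\in I_n}w_k$. Then $p_m(h_n)\le2\cdot8^{-n}$ for $m\le n$, so $4^nh_n\to0$. By Lemma \ref{key}, this sequence is convexly dominated by some $u\in X_+$. In any convex combination of its terms, some coefficient $a_n$ is at least $2^{-n}$. Hence $h_n\le2^{-n}u$ for infinitely many $n$. The union of the corresponding intervals belongs to $\mathcal J$, a contradiction. This proves the claim.

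A $\tau$-Cauchy sequence has a subsequence $\{x_k\}$ for which the claim applies to $w_k=|x_{k+1}-x_k|$. This subsequence converges almost everywhere to some $x\in X$, and $|x-x_k|\le\sum_{l\ge k}w_l\downarrow0$. By \eqref{oc}, it converges to $x$ in $\tau$.
\end{proof}

\begin{theorem}\label{ideals}
Let $X$ be an analytic ideal of $L^0$ with full support. The following statements are equivalent:
\begin{enumerate}[$(1)$]
\item Every order closed convex set in $X$ is $\sigma(X,X_n^\sim)$-closed.
\item Every proper convex functional on $X$ with the Fatou property is $\sigma(X,X_n^\sim)$ lower semicontinuous.
\item $X$ has property $P_+$.
\item One of the following holds:
\begin{enumerate}[$(i)$]
\item $X$ is an order continuous Fr\'echet lattice;
\item $X_n^\sim$ is an order continuous Fr\'echet lattice with dual $X$, and every $\sigma(X,X_n^\sim)$-bounded sequence in $X_+$ is convexly dominated.
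\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Statements (1) and (2) are equivalent, by passing to sublevel sets and indicator functions. Clearly (1) implies (3). By Propositions \ref{noarray} and \ref{array}, (3) implies (4).

Assume (4), and let $C$ be order closed and convex. In case $(i)$, $C$ is closed in the Fr\'echet topology, whose dual is $Y$. So $C$ is $\sigma(X,Y)$-closed.

In case $(ii)$ we argue as in \cite{De,DO}. Let $U$ be a solid neighborhood of $0$ in $Y$, and let $x$ be in the $\sigma(X,Y)$-closure of $C\cap U^\circ$. Choose $\Omega_n\uparrow\Omega$ with $\chi_{\Omega_n}\in Y$. By convexity, there are $x_n\in C\cap U^\circ$ with $\int_{\Omega_n}|x_n-x|\,d\mu\le2^{-n}$. Then $x_n\to x$ almost everywhere. The sequence $\{|x_n-x|\}$ lies in $2U^\circ$, so it is convexly dominated. The corresponding convex combinations of the $x_n$ lie in $C$ and order converge to $x$. Hence $C\cap U^\circ$ is $\sigma(X,Y)$-closed. By the Krein--\v{S}mulian theorem, so is $C$.
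\end{proof}

Suppose that $\mu$ is a probability and $X$ contains the constants. If $P_+$ fails for a set $C$, then $\rho(x)=\inf\{m\in\R:x+m\in C\}$ is a proper convex risk measure with $\{\rho\le0\}=C$. It has the Fatou property but is not $\sigma(X,X_n^\sim)$ lower semicontinuous. So in this setting it is enough to test (2) on convex risk measures.

For Fr\'echet lattices, the setting of \cite{BF}, the second alternative of the theorem can occur only in the normable case.

\begin{corollary}
Suppose that the analytic ideal $X$ is a Fr\'echet lattice that is not normable. Then the statements of Theorem \ref{ideals} hold if and only if $X$ is order continuous.
\end{corollary}
\begin{proof}
We must exclude $(ii)$. If it holds, $X$ is a countable union of polars $U^\circ$ of solid neighborhoods of $0$ in $Y$. These are closed disks in the Fr\'echet topology, so one of them is a neighborhood of $0$. It is not bounded in that topology. Hence there are a continuous lattice seminorm $p$ and $0\le x_j\in U^\circ$ with $p(x_j)\ge4^j$. By convex domination, some $u\in X_+$ satisfies $2^{-j}x_j\le u$ for infinitely many $j$. Then $p(u)=\infty$, which is absurd.
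\end{proof}

\begin{example}
The Fatou property implies a dual representation on $\bigcap_{p<\infty}L^p[0,1]$ and on $L^1_{\mathrm{loc}}(\R)$, by $(i)$. It does so on $\bigcup_{p>1}L^p[0,1]$ and on the space of compactly supported bounded functions on $\R$, by $(ii)$. It does not on $L^\infty_{\mathrm{loc}}(\R)$, or on the space of compactly supported integrable functions.

The last condition in $(ii)$ cannot be omitted. The space $X=(\bigoplus_n\ell^1_n)_\infty$ is the dual of an order continuous Banach lattice. Let $x_j$ be the $j$-th unit vector in each summand with $n\ge j$, and $0$ in the others. A common majorant of $k$ convex combinations of disjoint blocks of $\{x_j\}$ has norm at least $k$. So this bounded sequence is not convexly dominated.
\end{example}

\end{document}
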